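\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FM}{\mathcal{F}_{\mathbf{M}}}
\newcommand{\hM}{h_{\mathbf{M}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Flat galaxies with dark matter halos: critical exponents, non-uniqueness, and stability of all minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Vlasov-Poisson model of Fi\v rt, Rein, and Seehafer for a flat galaxy in a three dimensional halo. We prove that the energy has minimizers, and that minimizing sequences are strongly compact up to symmetries, for all positive polytropic exponents for which the energy is bounded from below. This includes the two critical exponents. Uniqueness of the minimizer, the hypothesis of the known stability estimate, is shown to fail for every pair of subcritical exponents and suitable constraints. However, equimeasurable minimizers coincide up to a shift. We construct global weak solutions and conclude that every minimizer is nonlinearly stable.
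\end{abstract}

\section{Introduction}

The stars of a spiral galaxy lie close to a plane, while the dark matter inferred from its rotation curve is thought to fill a three dimensional halo, cf.\ \cite{BT}. In the model introduced by Fi\v rt, Rein, and Seehafer \cite{FRS} both constituents are collisionless and self-gravitating. The halo has a phase space density $f(t,x,v)\ge0$ with $x,v\in\R^3$. The stars are confined to the plane $P=\{x_3=0\}$, which we identify with $\R^2$, and have a density $\tilde f(t,\tilde x,\tilde v)\ge0$ with $\tilde x,\tilde v\in\R^2$. If $u$ denotes the negative of the gravitational potential, the system reads
\begin{gather}
\partial_t f+v\cdot\nabla_x f+\nabla_x u\cdot\nabla_v f=0,\label{v3}\\
\partial_t\tilde f+\tilde v\cdot\nabla_{\tilde x}\tilde f+\nabla_{\tilde x}u(t,\tilde x,0)\cdot\nabla_{\tilde v}\tilde f=0,\label{v2}\\
u(t,x)=\int_{\R^3}\frac{\rho(t,y)}{|x-y|}\,dy+\int_{\R^2}\frac{\tilde\rho(t,\tilde y)}{|x-(\tilde y,0)|}\,d\tilde y,\label{pot}
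\end{gather}
where $\rho=\int f\,dv$ and $\tilde\rho=\int\tilde f\,d\tilde v$. As in \cite{FRS}, a tilde marks flat quantities.

The main theorem of \cite{FRS} concerns the minimization of the energy under upper bounds on the two masses and on $\|f\|_{1+1/k}$ and $\|\tilde f\|_{1+1/\tilde k}$. For $0<k<7/2$ and $0<\tilde k<2$ it states that reflection symmetric minimizing sequences converge weakly to a minimizer, up to shifts and subsequences. The stability estimate derived from it rests on two hypotheses: the minimizer has to be unique, or at least isolated, up to shifts, and solutions have to exist. The existence of global weak solutions is conjectured in \cite{FRS}.

One would like to know that, whenever the energy is bounded from below, a minimizer exists, is unique up to the symmetries of the problem, and is stable. We prove the first and the third of these assertions and disprove the second. Uniqueness fails because a light halo can either form a thin layer held together by the disk, or a compact body held together by its own gravity. As the constraints vary, the minimizer jumps from one shape to the other. Stability survives because different minimizers are separated by their Casimir functionals. We also determine the exact range of subcritical exponents for which a component always has full mass and compact support.

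Much more is known if one component is absent. For the halo alone we refer to \cite{GR,SS,LMR12}, where \cite{GR} includes the critical Plummer sphere. Flat galaxies without a halo are treated in \cite{R,FR}, the critical Kuzmin disk in \cite{Fi}, and disks in a fixed external field in \cite{Mo}. Uniqueness for the equation governing a polytropic disk is proved in \cite{CGHMV}, and global weak solutions of the flat system are due to Dietz \cite{Di}. For the coupled system we know of no result beyond \cite{FRS}.

Our compactness proof follows the concentration-compactness scheme \cite{Li}. Strict sub-additivity is obtained by applying Shibata's coupled rearrangement \cite{Sh} in the velocity variable and estimating its cost by means of the Euler-Lagrange equation. The idea of replacing uniqueness by uniqueness among equimeasurable minimizers is due to Lemou, M\'ehats, and Rapha\"el \cite{LMR09}, see also Lemou, M\'ehats, and Rigault \cite{LMRi}. Their arguments rely on spherical symmetry, which is not available here. We use instead the kink of the potential at the center of the disk, together with unique continuation.

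The results are stated in Section~\ref{secvar}. Sections~\ref{secprel}--\ref{secprop} contain estimates, facts on the decoupled problems, and the sub-additivity argument. Compactness is proved in Section~\ref{secex}. In Section~\ref{secmin} we study the minimizers and show that they are determined by their distribution functions. Section~\ref{secnon} deals with non-uniqueness and Section~\ref{secstab} with stability. Weak solutions are constructed in an appendix.

\section{Variational setup}\label{secvar}

For $k,\tilde k>0$ let
\[
p=1+1/k,\quad \tilde p=1+1/\tilde k,\quad n=k+3/2,\quad \tilde n=\tilde k+1.
\]
A \emph{state} is a pair $F=(f,\tilde f)$ of non-negative functions $f\in L^1\cap L^p(\R^6)$, $\tilde f\in L^1\cap L^{\tilde p}(\R^4)$ with finite kinetic energy
\[
T(F)=T(f)+T(\tilde f)=\frac12\iint|v|^2f\,dv\,dx+\frac12\iint|\tilde v|^2\tilde f\,d\tilde v\,d\tilde x .
\]
A single component is regarded as a state whose other component vanishes. Let $\nu_F=\nu_f+\nu_{\tilde f}$ be the measure on $\R^3$ given by the densities $\rho_f$ on $\R^3$ and $\rho_{\tilde f}$ on $P$, and let $u_F=|\cdot|^{-1}*\nu_F=u_f+u_{\tilde f}$. The total energy is $\HH=T-W$, where
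\[
W(F)=\frac12\int u_F\,d\nu_F=W(f)+W(\tilde f)+I(F),\qquad I(F)=\int u_f\,d\nu_{\tilde f}.
\]
For $\mathbf M=(M,N,\tilde M,\tilde N)$ with positive entries we put
\[
\FM=\bigl\{F \mid \|f\|_1\le M,\ \|f\|_p\le N,\ \|\tilde f\|_1\le\tilde M,\ \|\tilde f\|_{\tilde p}\le\tilde N\bigr\},\qquad \hM=\inf_{\FM}\HH .
\]
We use the norms
\[
\|F\|_*=\|f\|_p+\|\tilde f\|_{\tilde p}+\||v|^2f\|_1+\||\tilde v|^2\tilde f\|_1,\qquad \|F\|=\|F\|_*+\|f\|_1+\|\tilde f\|_1.
\]
The shifts $\tau_af(x,v)=f(x+a,v)$ act on states if $a\in P$. The dilations
\[
S_rf(x,v)=r^{7/4}f(rx,r^{-1/4}v),\qquad S_r\tilde f(\tilde x,\tilde v)=r\tilde f(r\tilde x,r^{-1/4}\tilde v),\qquad r>0,
\]
preserve $T$, $W$, $\|f\|_{9/7}$, and $\|\tilde f\|_{3/2}$, and they multiply the masses by $r^{-1/2}$. We call the values $k=7/2$ and $\tilde k=2$ \emph{critical}, and the case where both occur \emph{doubly critical}. Two states are \emph{equimeasurable} if $|\{f_1>s\}|=|\{f_2>s\}|$ and $|\{\tilde f_1>s\}|=|\{\tilde f_2>s\}|$ for all $s>0$.

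\begin{thm}\label{main}
If $k>7/2$ or $\tilde k>2$, then $\hM=-\infty$. If $0<k\le7/2$ and $0<\tilde k\le2$, then $-\infty<\hM<0$, and the following holds.
\begin{itemize}
\item[(a)] For every minimizing sequence $(F_j)\subset\FM$ there are a minimizer $F_0\in\FM$, shift vectors $a_j\in P$, and $r_j>0$ such that along a subsequence
\[
\|S_{r_j}\tau_{a_j}F_j-F_0\|_*\to0 .
\]
Except in the doubly critical case one can take $r_j=1$.
\item[(b)] Two equimeasurable minimizers differ only by a shift.
\end{itemize}
\end{thm}

In \cite{FRS} the functions $f$ are also required to be even in $(x_3,v_3)$. By Proposition~\ref{sym} every minimizer has this symmetry, so the two infima agree. In view of Lemma~\ref{dens}, part (a) therefore contains \cite[Thm.~2.1]{FRS}. Equimeasurability cannot be omitted in part (b):

\begin{thm}\label{nonunique}
Let $0<k<7/2$, $0<\tilde k<2$, and $\tilde M,\tilde N>0$. For every sufficiently small $M>0$ there exists $N>0$ such that $\HH$ has two minimizers in $\FM$ which are not shifts of each other. If $k>3/2$, such pairs $(M,N)$ also exist with arbitrarily large $M$.
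\end{thm}

We write $F\prec G$ if
\[
\iint(f-s)_+\le\iint(g-s)_+\quad\mbox{and}\quad\iint(\tilde f-s)_+\le\iint(\tilde g-s)_+\quad\mbox{for all } s\ge0 .
\]
An \emph{admissible weak solution} is a curve $F(t)$, $t\ge0$, of bounded states which is weakly-$*$ continuous in $L^\infty$, solves (\ref{v3})--(\ref{pot}) in the sense of distributions, and satisfies
\begin{equation}\label{adm}
\HH(F(t))\le\HH(F(0)),\qquad F(t)\prec F(0),\qquad t\ge0 .
\end{equation}
The appendix shows that the force terms are well defined for such curves.

\begin{thm}\label{stab}
Let $0<k\le7/2$ and $0<\tilde k\le2$.
\begin{itemize}
\item[(a)] Every bounded state is the initial value of a global admissible weak solution. If $f(0)$ is even in $(x_3,v_3)$, the solution can be chosen to retain this symmetry.
\item[(b)] Let $F_0$ be any minimizer of $\HH$ over $\FM$. For every $\eps>0$ there is $\delta>0$ such that each admissible weak solution with $\|F(0)-F_0\|<\delta$ satisfies
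\[
\inf_{a\in P}\|F(t)-\tau_aF_0\|<\eps,\qquad t\ge0 .
\]
\end{itemize}
\end{thm}

The perturbations need not lie in $\FM$. The proof of (b) uses only (\ref{adm}), so it also covers any other notion of solution which conserves the energy and the Casimir functionals. As in \cite{FRS}, the stars remain in their plane. We do not decide whether the minimizer is unique for almost every $\mathbf M$.

\section{Preliminaries}\label{secprel}

From now on $0<k\le7/2$ and $0<\tilde k\le2$, so that $n\le5$ and $\tilde n\le3$. The first lemma is \cite[Lemma 3.1]{FRS} with the dependence on $\mathbf M$ made explicit.

\begin{lem}\label{dens}
For $F\in\FM$,
\begin{align*}
\int\rho_f^{1+1/n}&\le CN^{\frac{k+1}{n}}T(f)^{\frac3{2n}},&
\|\rho_f\|_{6/5}^2&\le CM^{\frac{7-2k}6}N^{\frac{k+1}3}T(f)^{\frac12},\\
\int\rho_{\tilde f}^{1+1/\tilde n}&\le C\tilde N\,T(\tilde f)^{\frac1{\tilde n}},&
\|\rho_{\tilde f}\|_{4/3}^2&\le C\tilde M^{\frac{2-\tilde k}2}\tilde N^{\frac{\tilde k+1}2}T(\tilde f)^{\frac12}.
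\end{align*}
\end{lem}
\begin{proof}
Optimize $\rho_f(x)\le CR^{3/(k+1)}\|f(x,\cdot)\|_p+R^{-2}\int|v|^2f\,dv$ in $R$, raise the result to the power $1+1/n$, and integrate using H\"older's inequality. Then interpolate with $L^1$. The flat case is analogous.
\end{proof}

Let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\phi\|_2$. It embeds into $L^6(\R^3)$ and, by taking traces, into $L^4(P)$. Hence $u_F\in\dot H^1$, and
\begin{gather}
\int\nabla u_F\cdot\nabla\phi\,dx=4\pi\int\phi\,d\nu_F,\qquad\phi\in\dot H^1,\label{weak}\\
W(F)=\frac1{8\pi}\|\nabla u_F\|_2^2\le C\bigl(\|\rho_f\|_{6/5}+\|\rho_{\tilde f}\|_{4/3}\bigr)^2.\label{W}
\end{gather}
In particular, $0\le I(F)\le2W(f)^{1/2}W(\tilde f)^{1/2}$. Let $\chi_R$ be the indicator function of $\{|x|\le R,\ |v|\le R\}$ in either phase space. Since $k+1<6$ and $\tilde k+1<4$, the maps from $\dot H^1$ into $L^{k+1}(B_R)$ and $L^{\tilde k+1}(B_R\cap P)$ are compact. By duality,
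\begin{equation}\label{loc}
F_j\rightharpoonup F\mbox{ in }L^p\times L^{\tilde p}\quad\Longrightarrow\quad u_{\chi_RF_j}\to u_{\chi_RF}\mbox{ in }\dot H^1 .
\end{equation}
Splitting the kernel at a radius $R$ and optimizing in $R$ gives
\begin{equation}\label{sup}
\|u_f\|_\infty\le C\|\rho_f\|_\infty^{1/5}\|\rho_f\|_{6/5}^{4/5},\qquad
\|u_{\tilde f}\|_\infty\le C\|\rho_{\tilde f}\|_\infty^{1/3}\|\rho_{\tilde f}\|_{4/3}^{2/3},
\end{equation}
also for signed densities. We write the constraints in the additive form
\[
\mm(F):=\Bigl(\iint f,\iint f^p,\iint\tilde f,\iint\tilde f^{\tilde p}\Bigr)\le\mm_*:=(M,N^p,\tilde M,\tilde N^{\tilde p}).
\]

\noindent{\bf Convention.} In the doubly critical case the masses do not enter Lemma~\ref{dens}. In this case, until the end of Section~\ref{secex}, we do not require states to be integrable, and we delete the masses from $\mm$, $\mm_*$, and the constraints. This does not change $\hM$, because $\HH(\chi_RF)\to\HH(F)$ as $R\to\infty$, and $S_r\chi_RF$ obeys the mass constraints for large $r$.

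\begin{lem}\label{conc}
Let $\mm(F_j)$ and $T(F_j)$ be bounded.
\begin{itemize}
\item[(a)] If $\inf_jW(f_j)>0$, there are $c>0$, $a_j\in\R^3$, and $r_j>0$ with $\nu_{f_j}(B_{r_j}(a_j))\ge cr_j^{1/2}$. If $k$ is not critical, the $r_j$ are bounded and bounded away from zero. The same holds for $\tilde f_j$ and $\tilde k$, with $a_j\in P$.
\item[(b)] If $k<7/2$ and $\inf_jI(F_j)>0$, there are $c,R>0$ and $a_j\in P$ with $\nu_{\tilde f_j}(B_R(a_j))\ge c$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We use Hedberg's argument \cite{He}. Let $s=\sup_{a,r}r^{-1/2}\nu_f(B_r(a))$, and let $\mathcal M$ be the maximal operator. For every $\delta>0$,
\[
u_f(x)=\int_0^\infty\nu_f(B_r(x))\,\frac{dr}{r^2}\le C\delta^2\mathcal M\rho_f(x)+2s\delta^{-1/2}.
\]
Thus $u_f\le Cs^{4/5}(\mathcal M\rho_f)^{1/5}$, and $W(f)\le Cs^{4/5}\|\rho_f\|_{6/5}^{6/5}$. In the plane $\delta^2$ is replaced by $\delta$, and the result is $W(\tilde f)\le Cs^{2/3}\|\rho_{\tilde f}\|_{4/3}^{4/3}$. This yields the balls. The bounds on $r_j$ follow from $\nu_{f_j}(B_r(a))\le C\min(1,r^{3/(n+1)})$ and $\nu_{\tilde f_j}(B_r(a))\le C\min(1,r^{2/(\tilde n+1)})$, since for subcritical $k$ or $\tilde k$ the respective exponent exceeds $1/2$.

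(b) The kernel $Y(x)=e^{-\kappa|x|}/|x|$ is positive definite. By the inequalities of Cauchy-Schwarz and Young, its contribution to $I(F_j)$ is at most
\[
\|Y\|_{(n+1)/2}^{1/2}\,\|\rho_{f_j}\|_{1+1/n}\,(2W(\tilde f_j))^{1/2}.
\]
As $(n+1)/2<3$, this is uniformly small for large $\kappa$. The remaining kernel is at most $\min(\kappa,1/|x|)$, so it contributes at most $C\kappa\sup_{a\in P}\nu_{\tilde f_j}(B_R(a))+C/R$. Now choose $R$ large.
\end{proof}

\section{The decoupled minimizers}\label{secdec}

Let $h^{\rm 3D}$ and $h^{\rm FL}$ be the infima of $\HH$ over the states in $\FM$ with $\tilde f=0$ and with $f=0$, respectively. The rescaling $F\mapsto F(bx,v/b)$ preserves $\mm$ and turns the energy into
\begin{equation}\label{scale}
b^2T(F)-bW(F),
\end{equation}
so both infima are negative. For $k<7/2$ we use the following facts from \cite{SS} and \cite[Sect.~4 and Appendix]{FRS}, in which the dependence on $M$ and $N$ comes from scaling. The infimum $h^{\rm 3D}$ is attained by a function $f^{\rm 3D}$ of mass $M$ whose spatial support is a ball $B_{R^*\ell}$, and
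\begin{equation}\label{ell}
h^{\rm 3D}=-c_kM^2/\ell,\qquad \ell:=M^{(2k-1)/3}N^{-(2k+2)/3}.
\end{equation}
Here $R^*,c_k>0$ depend only on $k$. In the critical cases the minimizers are the Plummer sphere and the Kuzmin disk, cf.\ \cite{GR,Fi}.

\begin{lem}\label{plummer}
If $k=7/2$, then $h^{\rm 3D}=-cN^3$, and this value is attained by a function of any prescribed positive mass. If $\tilde k=2$, the same is true of $h^{\rm FL}=-\tilde c\tilde N^3$.
\end{lem}
\begin{proof}
By (\ref{weak}),
\[
\HH(f)=\min_{0\le\phi\in\dot H^1}\Bigl[\frac1{8\pi}\|\nabla\phi\|_2^2+\iint\Bigl(\frac{|v|^2}2-\phi\Bigr)f\Bigr].
\]
For fixed $\phi$, the minimum of the last integral under $\|f\|_{9/7}\le N$ is $-cN\|\phi\|_6^{4/3}$, attained by a multiple of $(\phi-|v|^2/2)_+^{7/2}$. So the optimal $\phi$ is a suitable multiple of the Sobolev optimizer $(1+|x|^2)^{-1/2}$, cf.\ \cite[8.3]{LL}. The resulting density $c\phi^5$ is integrable, and $S_r$ adjusts its mass. In the flat case one finds $-c\tilde N\|\phi\|_{L^4(P)}^{4/3}$. The trace inequality has the optimizer $(|\tilde x|^2+(1+|x_3|)^2)^{-1/2}$, cf.\ \cite{Es}, and $\phi^3$ is integrable on $P$.
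\end{proof}

\section{Properties of $\HH$}\label{secprop}

By Lemma~\ref{dens} and (\ref{W}), $\HH\ge T-C_{\mathbf M}T^{1/2}$ on $\FM$. Hence $\hM>-\infty$, and $T$ is bounded along minimizing sequences. Since $I>0$ if both components are present,
\begin{equation}\label{hh}
\hM\le h^{\rm 3D}+h^{\rm FL}<0,
\end{equation}
and the first inequality is strict if both decoupled infima are attained. Multiplying states by factors which tend to $1$, we see that $\hM$ is continuous in $\mathbf M$, and that for sequences with bounded kinetic energy
\begin{equation}\label{almost}
\limsup\mm(F_j)\le\mm_*\quad\Longrightarrow\quad\liminf\HH(F_j)\ge\hM .
\end{equation}
By (\ref{scale}), every minimizer satisfies the virial identity
\begin{equation}\label{virial}
T(F_0)=-\hM .
\end{equation}

In the next three results $F_0$ is a minimizer over $\FM$, and $u_0,\rho_0,\tilde\rho_0$ are its potential and densities. We allow $M=N=0$ there. In that case $f_0=0$, and the assertions on the halo in Lemma~\ref{EL} are void. That lemma corresponds to \cite[Thm.~7.2]{FRS}.

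\begin{lem}\label{EL}
There are $\lambda,\tilde\lambda>0$ and $\mu,\tilde\mu\ge0$ such that
\[
f_0=\Bigl(\frac{u_0(x)-\mu-|v|^2/2}{\lambda}\Bigr)_+^k,\qquad
\tilde f_0=\Bigl(\frac{u_0(\tilde x,0)-\tilde\mu-|\tilde v|^2/2}{\tilde\lambda}\Bigr)_+^{\tilde k}.
\]
Moreover, $\|f_0\|_p=N$ and $\|\tilde f_0\|_{\tilde p}=\tilde N$. If $\mu>0$ then $\|f_0\|_1=M$, and if $\tilde\mu>0$ then $\|\tilde f_0\|_1=\tilde M$. In the doubly critical case $\mu=\tilde\mu=0$. Finally,
\begin{gather}
\lambda N^p=\tfrac23(k+1)T(f_0),\qquad\tilde\lambda\tilde N^{\tilde p}=(\tilde k+1)T(\tilde f_0),\label{lam}\\
\rho_0=A(u_0-\mu)_+^n,\qquad\tilde\rho_0=\tilde A(u_0(\cdot,0)-\tilde\mu)_+^{\tilde n},\label{rho}
\end{gather}
where $A=c(k)\lambda^{-k}$ and $\tilde A=2\pi\tilde\lambda^{-\tilde k}/\tilde n$.
\end{lem}
\begin{proof}
Let $E=|v|^2/2-u_0$. For $(f,\tilde f_0)\in\FM$,
\[
0\le\HH(f,\tilde f_0)-\HH(F_0)=\iint E(f-f_0)-\frac1{8\pi}\|\nabla(u_f-u_{f_0})\|_2^2 .
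\]
So $f_0$ minimizes the linear functional $\iint Ef$ under convex constraints which $f=0$ satisfies strictly. The Kuhn-Tucker theorem gives multipliers $\mu,\lambda\ge0$, vanishing if the respective constraint is inactive, such that $f_0$ minimizes $\iint[(E+\mu)f+\lambda f^p/p]$ over all halo states. Hence almost everywhere $f_0(x,v)$ minimizes $(E+\mu)t+\lambda t^p/p$ over $t\ge0$.

If $\lambda=0$, then $E+\mu\ge0$, and $f_0$ vanishes outside the null set $\{E+\mu=0\}$. But then $\mu=0$, and $E\ge0$ contradicts $u_0>0$. Thus $\lambda>0$, and the formula for $f_0$ follows. Integration in $v$ gives (\ref{rho}), and (\ref{lam}) follows from $\int\mathrm{div}_v(vf_0^p)\,dv=0$. The argument for $\tilde f_0$ is the same.
\end{proof}

\begin{lem}\label{bounded}
The potentials $u_{f_0}$ and $u_{\tilde f_0}$ are continuous and vanish at infinity. The state $F_0$ is bounded, and it has finite mass also in the doubly critical case.
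\end{lem}
\begin{proof}
We follow Brezis and Kato \cite{BK}. For $L\ge1$ and $K>0$ let $w=(u_0-L)_+$ and $\zeta=w\min(w,K)$. On $\{w>0\}$ we have $\rho_0\le C(w^5+L^5)$ and $\tilde\rho_0\le C(w^3+L^3)$. Testing (\ref{weak}) with $w\min(w,K)^2$ gives
\[
\tfrac34\|\nabla\zeta\|_2^2\le C\bigl(\|w\|_6^4+\|w\|_{L^4(P)}^2\bigr)\|\nabla\zeta\|_2^2+C_L\Bigl(\int w^3+\int_Pw^3\Bigr).
\]
The last integrals are finite, since $\{w>0\}$ has finite measure in $\R^3$ and in $P$. We fix $L$ so large that the first term can be absorbed and let $K\to\infty$. Then $w^2\in L^6(\R^3)$, with trace in $L^4(P)$. Hence $\rho_0\in L^{6/5}\cap L^{12/5}$ and $\tilde\rho_0\in L^{4/3}\cap L^{8/3}$. By H\"older's inequality these norms control the potentials in $L^\infty(\R^3)$. Approximating the densities by functions in $C_c$ proves the first claim, and $F_0$ is bounded by Lemma~\ref{EL}.

In the doubly critical case we test with $\min(\eps^{-1/2}u_0,u_0^{1/2})$. For $\zeta=\min(\eps^{-1/4}u_0,u_0^{3/4})$ this gives
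\[
\tfrac89\|\nabla\zeta\|_2^2\le C\int u_0^4\zeta^2+C\int_Pu_0^2\zeta^2 .
\]
The integrals over the exterior of a large ball can be absorbed as before, and the rest is bounded independently of $\eps$. Letting $\eps\to0$ we find $u_0\in L^{9/2}(\R^3)$ and $u_0\in L^3(P)$. As $u_0$ is bounded, $\rho_0=Au_0^5$ and $\tilde\rho_0=\tilde Au_0^3$ are integrable.
\end{proof}

We now superimpose two states in such a way that their constraints add exactly. Let $f\oplus g$ be the function which is symmetric decreasing in $v$ and satisfies
\[
|\{(f\oplus g)(x,\cdot)>s\}|=|\{f(x,\cdot)>s\}|+|\{g(x,\cdot)>s\}|,\qquad s>0,
\]
cf.\ \cite{Sh}. We define $\tilde f\oplus\tilde g$ in the same way. Then $\nu_{F\oplus G}=\nu_F+\nu_G$ and $\mm(F\oplus G)=\mm(F)+\mm(G)$. Put
\[
\gamma(x,s)=\min\bigl(u_0(x),\mu+\lambda s^{1/k}\bigr),\qquad\Gamma(g)=\iint\int_0^{g(x,v)}\gamma(x,s)\,ds\,dv\,dx,
\]
with $\gamma=u_0$ if $f_0=0$, and define $\tilde\Gamma(\tilde g)$ analogously.

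\begin{prop}\label{stack}
For every state $G$ and $0\le f\le f_0$,
\begin{equation}\label{Tstack}
T(f\oplus g)\le T(f)+T(g)+\int u_0\,d\nu_g-\Gamma(g),
\end{equation}
and likewise for the flat components. In particular,
\begin{equation}\label{Hstack}
\HH(F_0\oplus G)\le\HH(F_0)+\HH(G)-\Gamma(g)-\tilde\Gamma(\tilde g).
\end{equation}
\end{prop}
\begin{proof}
Let $\omega(t)$ be the integral of $|v|^2/2$ over the centered ball of volume $t$ in $\R^d$, $d\in\{2,3\}$. The derivative $\omega'(t)=ct^{2/d}$ is the value of $|v|^2/2$ on the boundary of this ball. It is sub-additive, so
\[
\omega(\alpha+\beta)\le\omega(\alpha)+\omega(\beta)+\omega'(\alpha)\beta .
\]
Take $\alpha=|\{f(x,\cdot)>s\}|$ and $\beta=|\{g(x,\cdot)>s\}|$. By Lemma~\ref{EL}, $\omega'(\alpha)\le(u_0-\mu-\lambda s^{1/k})_+=u_0-\gamma$; for $f_0=0$ both $\omega'(\alpha)$ and $u_0-\gamma$ vanish. We integrate in $s$ and $x$. Since centered balls minimize $\int|v|^2$ among sets of given volume, this yields (\ref{Tstack}). Then (\ref{Hstack}) follows from $W(F_0\oplus G)=W(F_0)+W(G)+\int u_0\,d\nu_G$.
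\end{proof}

\section{Proof of Theorem~\ref{main}(a)}\label{secex}

We first dispose of the supercritical exponents. If $k>7/2$ and $0\ne f\in C_c(\R^6)$ is non-negative, then $\|S_rf\|_1+\|S_rf\|_p\to0$ as $r\to\infty$. So for each $\theta>0$ the state $\theta S_rf$ belongs to $\FM$ for large $r$. Its energy $\theta T(f)-\theta^2W(f)$ tends to $-\infty$ as $\theta\to\infty$. The case $\tilde k>2$ is the same.

Now let $(F_j)$ be a minimizing sequence. We pass to subsequences without further mention.

\smallskip\noindent
{\em Step 1: a non-trivial limit.} By (\ref{hh}), $\liminf W(\tilde f_j)>0$, since otherwise $\hM\ge h^{\rm 3D}$. If $\tilde k<2$ we apply Lemma~\ref{conc}(a) and shift the sequence. In the doubly critical case we also apply the dilations $S_{r_j}$ with the radii from that lemma. If $\tilde k=2$ and $k<7/2$, both decoupled infima are attained. Then (\ref{hh}) is strict, so $\liminf I(F_j)>0$, and we apply Lemma~\ref{conc}(b).

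In all cases we may thus assume that $\nu_{\tilde f_j}(B_R)\ge c>0$ for some $R$. Let $F_j\rightharpoonup F_0$ in $L^p\times L^{\tilde p}$. Since the kinetic energy is bounded, $\tilde f_0\ne0$.

\smallskip\noindent
{\em Step 2: splitting.} By (\ref{loc}) and a diagonal argument there are $R_j\to\infty$ with $u_{\chi_{R_j}F_j}\to u_0:=u_{F_0}$ in $\dot H^1$. Let $G_j=(1-\chi_{R_j})F_j$. Then $\nu_{G_j}(B_{R_j})\le CR_j^{-2}$, so $u_{G_j}\rightharpoonup0$ in $\dot H^1$, and
\begin{equation}\label{Wsplit}
W(F_j)=W(F_0)+W(G_j)+o(1).
\end{equation}
The functionals $T$ and $\mm$ are additive under this splitting and weakly lower semicontinuous, and $\chi_{R_j}F_j\rightharpoonup F_0$. Therefore
\begin{equation}\label{rem}
\limsup\mm(G_j)\le\mm_*-\mm(F_0),\qquad\limsup\HH(G_j)\le\hM-\HH(F_0).
\end{equation}
Let $F$ be a state with $\mm(F)\le\mm(F_0)$. Applying (\ref{almost}) to $\chi_{R_j}F+G_j$, whose summands live on disjoint sets, we get
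\[
\hM\le\HH(F)+\liminf\HH(G_j)\le\HH(F)+\hM-\HH(F_0).
\]
So $F_0$ is a minimizer for the constraints given by its own norms, and Lemmas~\ref{EL}, \ref{bounded} and Proposition~\ref{stack} apply to it.

\smallskip\noindent
{\em Step 3: a vanishing principle.} We claim that every sequence $(G_j')$ with bounded kinetic energy which satisfies (\ref{rem}) obeys
\begin{equation}\label{van}
\nu_{G_j'}(B_R)\to0\quad\mbox{for all }R>0 .
\end{equation}
Indeed, (\ref{almost}) applied to $F_0\oplus G_j'$, together with (\ref{Hstack}), shows that $\Gamma(g_j')+\tilde\Gamma(\tilde g_j')\to0$. For $|x|\le R$ and $s\ge\delta>0$ the function $\gamma$ has a positive lower bound. Hence $\iint_{|x|\le R}(g_j'-\delta)_+\to0$, and for all $K>0$,
\[
\limsup\nu_{g_j'}(B_R)\le C\delta R^3K^3+CK^{-2}.
\]
We let $\delta\to0$ and then $K\to\infty$, and argue in the same way for $\tilde g_j'$.

\smallskip\noindent
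{\em Step 4: no second profile.} Shifts in $P$ preserve (\ref{rem}), and so do dilations in the doubly critical case. If $\tilde k<2$, or in the doubly critical case, Lemma~\ref{conc}(a) and (\ref{van}) therefore imply $W(\tilde g_j)\to0$, and hence $I(G_j)\to0$. If $\tilde k=2$ and $k<7/2$, then $I(G_j)\to0$ by Lemma~\ref{conc}(b) and (\ref{van}).

Since $I(G_j)\to0$ in all cases, (\ref{rem}) remains true if $g_j$ alone is shifted in $\R^3$ or, in the doubly critical case, dilated. As before we conclude that $W(g_j)\to0$ if $k<7/2$ or in the doubly critical case.

\smallskip\noindent
{\em Step 5: no concentration.} If exactly one exponent is critical, we still have to show that $W$ tends to zero along the corresponding component of $G_j$. Let $k=7/2$ and $\tilde k<2$, and suppose that $W(g_j)$ stays away from zero. Then $N':=\lim\|g_j\|_p>0$. Let $g$ be the minimizer from Lemma~\ref{plummer} with norm $N'$ and mass $M$. By (\ref{rem}) and Step 4,
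\[
\HH(g)\le\liminf\HH(g_j)\le\hM-\HH(F_0),\qquad N'^p+\|f_0\|_p^p\le N^p .
\]
If $f_0=0$, the constant sequence $(g,0)$ contradicts (\ref{van}).

So let $f_0\ne0$, and choose $x_0$ with $u_0(x_0)>\mu$. We move a small mass from the edge of $f_0$ into a concentrated copy of $g$ at $x_0$. Let $q=f_0\mathbf 1_{\{f_0\le s\}}$ and $\eps=\|q\|_1$. Then $\eps>0$, and as $s\to0$ we have $\eps\to0$ and, by (\ref{sup}), $\|u_q\|_\infty\to0$. Let
\[
g^\eps=\tau_{-x_0}S_rg,\quad r=(M/\eps)^2,\qquad F^\eps=\bigl((f_0-q)\oplus g^\eps,\tilde f_0\bigr).
\]
The mass of $g^\eps$ is $\eps$, so $F^\eps\in\FM$. Moreover,
\[
W(F^\eps)\ge W(F_0)+W(g^\eps)+\int u_0\,d\nu_{g^\eps}-\int u_0\,d\nu_q-\eps\|u_q\|_\infty .
\]
Together with (\ref{Tstack}) this gives
\[
\HH(F^\eps)\le\HH(F_0)+\HH(g)-\Gamma(g^\eps)+\iint\Bigl(u_0-\frac{|v|^2}2\Bigr)q+o(\eps).
\]
By Lemma~\ref{EL} the integral is at most $\eps(\mu+\lambda s^{1/k})$. By dominated convergence,
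\[
\Gamma(g^\eps)=\frac\eps M\iint g(y,w)\int_0^1\gamma\Bigl(x_0+\frac yr,\,t\,r^{7/4}g(y,w)\Bigr)dt\,dw\,dy=\eps\,u_0(x_0)+o(\eps).
\]
Hence $\HH(F^\eps)\le\hM-\eps(u_0(x_0)-\mu)+o(\eps)$, a contradiction. If $\tilde k=2$ and $k<7/2$, the same argument applies to the flat component, with $x_0\in P$ and $r$ in place of $r^{7/4}$. Here $\tilde f_0\ne0$ by Step 1.

\smallskip\noindent
{\em Step 6: strong convergence.} We have shown that $W(G_j)\to0$. By (\ref{rem}), $F_0$ is a minimizer, and by (\ref{Wsplit}), $T(F_j)\to T(F_0)$. Lower semicontinuity then gives the convergence of the kinetic energy of each component. By Lemma~\ref{EL}, $\|f_j\|_p\le N=\|f_0\|_p$. So $f_j\to f_0$ strongly in $L^p$, and by Scheff\'e's lemma $|v|^2f_j\to|v|^2f_0$ in $L^1$. The same holds for $\tilde f_j$. In the doubly critical case $F_0$ has finite mass by Lemma~\ref{bounded}, and one further fixed dilation restores the mass constraints. \qed

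\section{Properties of the minimizers}\label{secmin}

The components of a minimizer are functions of the particle energy $|v|^2/2-u_0$, so minimizers are steady states. We first determine their symmetry.

\begin{prop}\label{sym}
After a shift, the densities and the potentials $u_{f_0},u_{\tilde f_0}$ of a minimizer depend only on $|\tilde x|$ and $|x_3|$ and are non-increasing in these variables. Moreover, $u_{\tilde f_0}(x)<u_{\tilde f_0}(0)$ for $x\ne0$. We call such a minimizer \emph{centered}.
\end{prop}
\begin{proof}
By Lemma~\ref{EL}, $f_0=\Phi(\rho_0(x),v)$ with $\Phi(\varrho,v)=\lambda^{-k}((\varrho/A)^{1/n}-|v|^2/2)_+^k$, and similarly for $\tilde f_0$. Inserting rearrangements of the densities into these formulas changes neither $\mm$ nor $T$. Hence $(\rho_0,\tilde\rho_0)$ maximizes $W$ among its rearrangements.

Replace $\tilde\rho_0$ and each slice $\rho_0(\cdot,x_3)$ by its symmetric decreasing rearrangement in $\R^2$. By Riesz's inequality \cite[3.7]{LL} none of the three terms of $W$ decreases, so each is unchanged. For a strictly symmetric decreasing kernel, equality forces the two functions to be symmetric decreasing about a common point \cite[3.9]{LL}. Applied to $W(\tilde f_0)$, this shows that $\tilde\rho_0$ is symmetric decreasing after a shift. Applied to $I(F_0)$, it shows that the slices of $\rho_0$ are symmetric decreasing about the same point.

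Next rearrange $\rho_0$ in $x_3$. This does not decrease $W(f_0)$. Since $u_{\tilde f_0}(\tilde x,\cdot)$ is strictly symmetric decreasing, it strictly increases $\int u_{\tilde f_0}\rho_0$ unless $\rho_0$ is already symmetric decreasing in $x_3$, cf.\ \cite[3.4]{LL}. Convolutions of symmetric decreasing functions are symmetric decreasing, which gives the claim on the potentials. The strict maximum follows again from \cite[3.4]{LL}.
\end{proof}

For a centered minimizer, $u_{f_0}$ is $C^1$ and even in $x_3$. For $x_3>0$, the function $-\partial_3u_{\tilde f_0}$ is $2\pi$ times the Poisson integral of the continuous function $\tilde\rho_0$. Hence
\begin{equation}\label{kink}
u_0(\tilde x,0)-u_0(\tilde x,x_3)=\bigl(2\pi\tilde\rho_0(0)+o(1)\bigr)|x_3|\quad\mbox{as }x\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $F_1,F_2$ be equimeasurable, centered minimizers, and put
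\[
\psi_i=(u_i-\mu_i)_+/\lambda_i,\qquad\tilde\psi_i=(u_i(\cdot,0)-\tilde\mu_i)_+/\tilde\lambda_i,\qquad y_i=u_i(0)-u_i .
\]
By Lemma~\ref{EL}, for $t>0$,
\[
|\{f_i>t^k\}|=c\lambda_i^{3/2}\int(\psi_i-t)_+^{3/2}dx,\qquad|\{\tilde f_i>t^{\tilde k}\}|=2\pi\tilde\lambda_i\int(\tilde\psi_i-t)_+\,d\tilde x .
\]
Integrating the first identity against $(t-s)^{-1/2}$ over $t>s$ produces a multiple of $\lambda_i^{3/2}\int(\psi_i-s)_+^2dx$. We differentiate this twice and the second identity once. It follows that for each $s>0$,
\begin{equation}\label{dist}
\lambda_i^{3/2}|\{\psi_i>s\}|\quad\mbox{and}\quad\tilde\lambda_i|\{\tilde\psi_i>s\}|\quad\mbox{do not depend on }i .
\end{equation}
In particular $\psi_1(0)=\psi_2(0)=:s_0>0$. By radial monotonicity, $\tilde\psi_i(\tilde x)=\varphi(\tilde\lambda_i^{1/2}|\tilde x|)$ with one and the same non-increasing function $\varphi$. Since $\tilde\rho_i=2\pi\tilde\lambda_i\tilde\psi_i^{\tilde n}/\tilde n$, (\ref{kink}) shows that as $x\to0$,
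\begin{equation}\label{y}
y_i(x)=\tilde\lambda_i\bigl[\varphi(0)-\varphi(\tilde\lambda_i^{1/2}|\tilde x|)\bigr]+\bigl(\kappa\tilde\lambda_i+o(1)\bigr)|x_3|,
\end{equation}
where $\kappa=4\pi^2\varphi(0)^{\tilde n}/\tilde n>0$.

Suppose that $\tilde\lambda_1>\tilde\lambda_2$. By (\ref{y}), $y_1\ge y_2$ near the origin. By (\ref{virial}) and (\ref{lam}), $\lambda_1<\lambda_2$. The sets $\{y_1<t\}$ shrink to the origin as $t\to0$. So for small $t>0$,
\[
\{\psi_1>s_0-t\}=\{y_1<\lambda_1t\}\subset\{y_2<\lambda_2t\}=\{\psi_2>s_0-t\}.
\]
These sets have finite positive measure, and $\lambda_1<\lambda_2$, which contradicts (\ref{dist}). By symmetry $\tilde\lambda_1=\tilde\lambda_2$. Hence $\lambda_1=\lambda_2=:\lambda$ and $\tilde f_1=\tilde f_2$.

The flat potentials now cancel in $w=y_1-y_2$. Thus $w\in C^1\cap H^2_{\rm loc}(\R^3)$, and $w$ is even in $x_3$. Since $\rho_i=A(\lambda s_0-y_i)_+^n$ with $n>1$,
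\[
|\Delta w|=4\pi|\rho_1-\rho_2|\le C|w| .
\]
On the non-empty, relatively open set $\mathcal D=\{\tilde\psi_1>0\}\subset P$ we have $w=0$, and hence $\nabla w=0$. Therefore $w\mathbf 1_{\{x_3>0\}}$ is an $H^2_{\rm loc}$ solution of the same inequality on the connected open set $(\R^3\setminus P)\cup\mathcal D$. A solution of such an inequality which vanishes on a non-empty open subset vanishes identically, cf.\ \cite{JK}. So $y_1=y_2$, and $f_i=(s_0-(y_i+|v|^2/2)/\lambda)_+^k$ does not depend on $i$.
\end{proof}

We next study how the minimizers depend on the constraints. If neither exponent is critical, then (\ref{sup}) and (\ref{rho}) give
\begin{equation}\label{boot}
\|u_0\|_\infty\le C\bigl(A\|u_0\|_\infty^n\bigr)^{1/5}+C\bigl(\tilde A\|u_0\|_\infty^{\tilde n}\bigr)^{1/3},
\end{equation}
where $C$ depends only on upper bounds for $\mathbf M$. As $n<5$ and $\tilde n<3$, bounds on $A$ and $\tilde A$ yield a bound on $u_0$.

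\begin{lem}\label{cont}
Let $k<7/2$ and $\tilde k<2$.
\begin{itemize}
\item[(a)] Let $F_j$ be minimizers for constraint vectors $\mathbf M_j\to\mathbf M$. After shifts and along a subsequence they converge in $\|\cdot\|_*$ to a minimizer for $\mathbf M$. The multipliers converge, and $u_{f_j}$, $u_{\tilde f_j}$ converge uniformly.
\item[(b)] Fix $M,\tilde M,\tilde N$ and let $N\to0$. Then, uniformly over all minimizers, $\mu$, $A$, and $\|u_{f_0}\|_\infty$ tend to zero, while $\|u_0\|_\infty$ stays between two positive constants. The same holds with the two components interchanged.
\end{itemize}
\end{lem}
\begin{proof}
(a) For suitable $\theta_j\to1$ the sequence $(\theta_jF_j)$ is minimizing in $\FM$, so Theorem~\ref{main}(a) applies. By (\ref{lam}) the multipliers $\lambda_j,\tilde\lambda_j$ converge. By (\ref{boot}) the potentials, and hence the densities, are uniformly bounded. The densities converge in $L^{6/5}$ and $L^{4/3}$ by Lemma~\ref{dens}, and the potentials converge uniformly by (\ref{sup}). Then (\ref{rho}) forces $\mu_j$ and $\tilde\mu_j$ to converge.

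(b) The kinetic energy stays bounded, so $\|\rho_0\|_{6/5}\to0$. As $\hM\le h^{\rm FL}<0$, we get $W(\tilde f_0)\ge c$. Hence $T(\tilde f_0)\ge c$ and $\tilde A\le C$. By Lemma~\ref{conc}(a), $u_0\ge c$ on some ball of radius $1$. Next, $\mu M=\mu\int\rho_0\le\int u_0\rho_0\to0$. Therefore
\[
N^p=c\lambda^{-k-1}\int(u_0-\mu)_+^{n+1}dx\ge c\lambda^{-k-1},
\]
which shows that $A\to0$. Now (\ref{boot}) and (\ref{sup}) give the remaining claims. If the components are interchanged, we need $u_0\ge c$ on a unit disk in $P$. This follows from $u_0(\tilde x,0)\ge u_0(\tilde x,x_3)$.
\end{proof}

\begin{prop}\label{supp}
\begin{itemize}
\item[(a)] If $k\le3/2$, then for every minimizer $f_0$ has mass $M$ and compact support. If $\tilde k\le1$, then $\tilde f_0$ has mass $\tilde M$ and compact support.
\item[(b)] Let $k<7/2$ and $\tilde k<2$. If $k>3/2$ and $N$ is sufficiently small in terms of the other constraints, then every minimizer satisfies $\|f_0\|_1<M$ and $\rho_0>0$ on all of $\R^3$. The analogous statement holds for $\tilde f_0$ if $\tilde k>1$ and $\tilde N$ is small.
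\end{itemize}
\end{prop}
\begin{proof}
(a) We have $u_0\ge c/(1+|x|)$. If $\mu=0$, then $\rho_0=Au_0^n$ can be integrable only for $n>3$. So $\mu>0$, and Lemmas~\ref{EL} and \ref{bounded} apply. In the flat case the threshold is $\tilde n=2$.

(b) Since the masses are bounded, $u_0$ is bounded in weak $L^3(\R^3)$ and in weak $L^2(P)$. By Lemma~\ref{cont}(b) it is also bounded in $L^\infty$. For $n>3$ it follows that $\int\rho_0\le A\int u_0^n\to0$ as $N\to0$. Hence $\mu=0$ for small $N$. The flat case is analogous.
\end{proof}

\noindent{\bf Remark.} In the arXiv version of \cite{FRS}, Proposition 7.3 asserts compact support for $k<5/2$ and $\tilde k<1$. Its proof uses $n<3$, and part (b) shows that the condition on $k$ has to be replaced by $k\le3/2$.

\section{Non-uniqueness}\label{secnon}

We fix $k<7/2$, $\tilde k<2$, $\tilde M$, and $\tilde N$. The constants $c,C>0$ in this section depend only on these data. Let $M$ be small, and define $N_M$ as the value of $N$ for which $\ell=M^{8/15}$, cf.\ (\ref{ell}). We consider
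\[
0<N\le N_M,\qquad\mbox{that is,}\qquad\ell\ge M^{8/15}.
\]
For a centered minimizer $F=(f,\tilde f)$ with potential $u$ and densities $\rho,\tilde\rho$ we put
\[
\eta=u_f(0)=\|u_f\|_\infty,\qquad D=u(0)-\mu>0,\qquad V=u_{\tilde f}(0)-u_{\tilde f}\ge0 .
\]
Thus $V$ is the potential well created by the disk. We write $r=|\tilde x|$.

\begin{lem}\label{well}
If $M$ is small and $\eta\le1$, then $V(x)\le C|x|$ and
\[
c_0\min(1,|x_3|+r^2)\le V(x)\le C(|x_3|+r^2+\eta r),
\]
where $c_0\in\,]0,1]$ depends only on the fixed data.
\end{lem}
\begin{proof}
By Lemma~\ref{dens}, $\|\rho\|_{6/5}^2\le C(M^2/\ell)^{1/2}T(f)^{1/2}$, and $M^2/\ell\le M^{22/15}$. Hence $T(F)\le C$, and $W(f)+I(F)$ is small for small $M$. Since $\hM\le h^{\rm FL}$, we get $W(\tilde f)\ge c$. It follows that $\|\tilde\rho\|_{4/3}\ge c$ and $T(\tilde f)\ge c$, so that $\tilde A\le C$. By (\ref{sup}), $u_{\tilde f}(0)\le C(u_{\tilde f}(0)+1)^{\tilde n/3}$. Therefore $u$ and $\tilde\rho$ are bounded by $C$.

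Consider the well of the homogeneous unit disk,
\[
\Psi(x)=\int_{|\tilde y|<1}\Bigl(\frac1{|\tilde y|}-\frac1{|x-(\tilde y,0)|}\Bigr)d\tilde y .
\]
It is continuous, positive for $x\ne0$, and tends to $2\pi$ at infinity. For $r<1$,
\[
\Psi(\tilde x,0)=2\pi-\int_0^{2\pi}\sqrt{1-r^2\sin^2\theta}\,d\theta=\frac\pi2r^2+O(r^4),
\]
and $\partial_3\Psi\to2\pi$ as $x\to0$ with $x_3>0$. Thus $\Psi$ is bounded above and below by positive multiples of $\min(1,|x_3|+r^2)$. If $R(t)$ is the radius of the disk $\{\tilde\rho>t\}$, then
\begin{equation}\label{layer}
V(x)=\int_0^{\tilde\rho(0)}R(t)\,\Psi\bigl(x/R(t)\bigr)\,dt .
\end{equation}
We view $\tilde\rho$ as a function of the radius. If $\tilde\rho(r_1)\le2t_1$, then $\int\tilde\rho^{4/3}\le Cr_1^2+(2t_1)^{1/3}\tilde M$. So for suitable constants $r_1,t_1>0$ we have $\tilde\rho(r_1)>2t_1$. Then $r_1\le R(t)\le(\tilde M/\pi t_1)^{1/2}$ for $t_1\le t\le2t_1$, and (\ref{layer}) gives the lower bound.

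For the upper bounds we use $R\Psi(x/R)\le C|x_3|+Cr^2/\max(r,R)$. By (\ref{layer}) and Fubini's theorem,
\begin{equation}\label{iter}
V(x)\le C|x_3|+Cr^2\int_r^\infty\frac{\sigma(s)}{s^2}\,ds,\qquad\sigma(s):=\tilde\rho(0)-\tilde\rho(s).
\end{equation}
Let $V(s)$ be the value of $V$ on $P$ at radius $s$. By (\ref{rho}) and $\tilde n>1$,
\[
\sigma(s)\le C\min\bigl(1,V(s)+\eta\bigr).
\]
We now apply (\ref{iter}) three times. First, $\sigma\le C$ gives $V(x)\le C|x|$. Hence $\sigma(s)\le C(s^{1/2}+\eta)$, which gives $V(s)\le C(s^{3/2}+\eta s)$. Hence $\sigma(s)\le C(\min(1,s^{3/2})+\eta)$, which gives the asserted bound.
\end{proof}

The importance of the self-gravity of the halo is measured by
\[
\Theta(F)=\eta/d,\qquad d:=\min(D,c_0).
\]
Since $\eta$ and $D$ can be expressed through supremum norms, $\Theta$ is defined for all minimizers and is invariant under shifts. The key point is that it omits an interval.

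\begin{lem}\label{gap}
If $M$ is small and $\Theta(F)\le1/2$, then $\eta\le CM^{47/70}$ and $\Theta(F)\le CM^{1/70}$.
\end{lem}
\begin{proof}
We have $\eta\le d/2\le1$, so Lemma~\ref{well} applies. From $u-\mu=D-V-(\eta-u_f)$ we obtain
\[
D/2-V\le u-\mu\le D-V .
\]
For a small constant $c_1$ we have $V\le d/4$ on the set $\{|x_3|+r^2\le c_1d\}$, whose volume is $\pi c_1^2d^2$. On this set $u-\mu\ge D/4$, and hence $\rho\ge4^{-n}\|\rho\|_\infty$. Consequently,
\[
\|\rho\|_\infty\le CM/d^2 .
\]
If $D\ge c_0$, then $\eta\le C\|\rho\|_\infty+\|\rho\|_1\le CM$, and we are done.

Let $D<c_0$, so that $d=D$. By Lemma~\ref{well}, $\rho$ is supported in $Z=\{|x_3|+r^2\le D/c_0\}$. Therefore
\[
\eta\le\|\rho\|_\infty\int_Z\frac{dx}r\le CMD^{-1/2},\qquad\Theta(F)\le CMD^{-3/2}.
\]
Since the support is compact, $\mu>0$ and $\|f\|_1=M$. The function $f$ vanishes outside $Z\times\{|v|^2\le2D\}$, a set of measure $CD^{7/2}$. H\"older's inequality gives
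\[
CD^{7/2}\ge(M/N)^{k+1}=(M\ell)^{3/2}.
\]
Thus $D\ge c(M\ell)^{3/7}\ge cM^{23/35}$, and both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
Let $M$ be small. Let $J_-$ be the set of those $N\in\,]0,N_M]$ for which some minimizer has $\Theta\le1/4$, and $J_+$ the set of those for which some minimizer has $\Theta\ge1/2$. By Theorem~\ref{main} and Lemma~\ref{gap} these sets cover $]0,N_M]$. By Lemma~\ref{cont}(a) they are relatively closed. By Lemma~\ref{cont}(b), $\eta\to0$ and $D$ stays away from zero as $N\to0$, so $J_-\ne\emptyset$.

We claim that $N_M\in J_+$. Otherwise there is a centered minimizer $F$ for $N=N_M$ with $\Theta(F)\le1/4$. We compare it with $(f^{\rm 3D},\tilde f)$, cf.\ Section~\ref{secdec}. Using $V\le C|x|$ we find
\begin{align*}
-\tfrac12M\eta-Mu_{\tilde f}(0)&\le\HH(f)-\int u_{\tilde f}\,d\nu_f\le\HH(f^{\rm 3D})-\int u_{\tilde f}\,d\nu_{f^{\rm 3D}}\\
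&\le-c_kM^2/\ell-Mu_{\tilde f}(0)+CM\ell .
\end{align*}
With $\ell=M^{8/15}$ and Lemma~\ref{gap} this becomes $c_kM^{7/15}\le CM^{8/15}+CM^{47/70}$, which is false for small $M$.

Since $]0,N_M]$ is connected, there exists $N\in J_-\cap J_+$. For this $N$ two minimizers have different values of $\Theta$, so they are not shifts of each other.

Now let $k>3/2$, and let $M_0>0$ be arbitrary. By Proposition~\ref{supp}(b) we can fix $N$ such that for $M=M_0$ there is a minimizer $F$ with $\|f\|_1<M_0$. As a function of $M$, the infimum $\hM$ is continuous and non-increasing, and by (\ref{ell}) it tends to $-\infty$. Let $M_*\ge M_0$ be the largest $M$ for which it equals $\HH(F)$. Then $F$ is a minimizer for $M_*$.

Let $F_j$ be minimizers for $M_j\downarrow M_*$ with $M_j>M_*$. Their halo masses exceed $M_*$. By Lemma~\ref{cont}(a) we may assume that they converge to a minimizer $F'$ for $M_*$. Their potentials converge uniformly and are bounded in weak $L^3$, so they converge in $L^n$, since $n>3$. By (\ref{rho}) the halo masses converge. Hence $\|f'\|_1=M_*>\|f\|_1$, and $F'$ is not a shift of $F$.
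\end{proof}

\section{Stability}\label{secstab}

We prove Theorem~\ref{stab}(b). If it fails, then by (\ref{adm}) there are $\eps>0$ and states $G_j,F_j$ such that
\[
\|G_j-F_0\|\to0,\qquad\HH(F_j)\le\HH(G_j),\qquad F_j\prec G_j,
\]
but $\|F_j-\tau_aF_0\|\ge\eps$ for all $a\in P$. For $s\ge0$,
\begin{equation}\label{cas}
\iint(f-s)_+^p=p(p-1)\int_s^\infty(t-s)^{p-2}\iint(f-t)_+\,dt .
\end{equation}
Hence $\mm(F_j)\le\mm(G_j)\to\mm(F_0)$. Moreover, $\HH(G_j)\to\hM$ by Lemma~\ref{dens}. So $(\theta_jF_j)$ is a minimizing sequence in $\FM$ for suitable $\theta_j\to1$. By Theorem~\ref{main}(a), after shifts and along a subsequence, $S_{r_j}F_j\to F_1$ in $\|\cdot\|_*$ for some minimizer $F_1$.

The dilations occur only in the doubly critical case, and we can remove them. If $r_j\to\infty$ along a subsequence, the mass of $S_{r_j}f_j$ tends to zero. If $r_j\to0$, then by (\ref{cas}), for each $s>0$,
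\[
\iint(S_{r_j}f_j-s)_+^p=\iint(f_j-r_j^{-7/4}s)_+^p\le\iint(g_j-r_j^{-7/4}s)_+^p\to0 .
\]
Either alternative gives $f_1=0$, which is impossible. So we may assume that $r_j\to r\in\,]0,\infty[$, and we replace $F_1$ by $S_{1/r}F_1$.

In all cases we now have $\|F_j-F_1\|_*\to0$, where $F_1$ has energy $\hM$ and norms $N,\tilde N$. Fatou's lemma gives $F_1\prec F_0$. In particular, $F_1$ lies in $\FM$ and is a minimizer. Since $\|f_1\|_p=\|f_0\|_p$, formula (\ref{cas}) with $s=0$ shows that $\iint(f_1-t)_+=\iint(f_0-t)_+$ for almost all $t>0$, and by continuity for all $t>0$. The same is true for the flat components. Thus $F_1$ and $F_0$ are equimeasurable, and $F_1=\tau_aF_0$ for some $a\in P$ by Theorem~\ref{main}(b).

Finally, $\limsup\|f_j\|_1\le\|f_0\|_1=\|f_1\|_1$, so $f_j\to f_1$ in $L^1$ by Scheff\'e's lemma, and likewise for $\tilde f_j$. Hence $\|F_j-\tau_aF_0\|\to0$, a contradiction. \qed

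\section{Appendix: Global weak solutions}

We prove Theorem~\ref{stab}(a) by regularization and velocity averaging. For a bounded state, the proof of Lemma~\ref{dens} with $k=\tilde k=0$ gives $\rho_f\in L^1\cap L^{5/3}$ and $\rho_{\tilde f}\in L^1\cap L^2$. These norms control
\begin{equation}\label{force}
\|\nabla u_F\|_{L^2(\R^3)}+\sup_{x_3}\|\nabla_{\tilde x}u_F(\cdot,x_3)\|_{L^2(\R^2)} .
\end{equation}
For the first term this is (\ref{W}). The Fourier transform of $\nabla_{\tilde x}u_{\tilde f}(\cdot,x_3)$ has modulus $2\pi e^{-|\xi||x_3|}|\hat\rho_{\tilde f}(\xi)|$, which settles the flat part of the second term. For the halo part we use
\[
\|\nabla u_f(\cdot,x_3)\|_{L^2(\R^2)}^2\le2\|\nabla u_f\|_3\|\nabla^2u_f\|_{3/2}\le C\|\rho_f\|_{3/2}^2 .
\]
In particular, the force terms in (\ref{v3}) and (\ref{v2}) are well defined under (\ref{adm}).

Let $F^{\rm in}$ be a bounded state. In (\ref{pot}) we replace $1/|x|$ by
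\[
K_\eps(x)=(|x|^2+\eps^2)^{-1/2}=\bigl(|\cdot|^{-1}*\phi_\eps\bigr)(x),\qquad\phi_\eps(x)=\frac{3\eps^2}{4\pi}(|x|^2+\eps^2)^{-5/2}.
\]
The functions $\phi_\eps$ form an approximate identity. As $\nabla K_\eps$ is bounded and Lipschitz, the usual contraction argument, cf.\ \cite{Do}, gives a unique global solution $F^\eps$ with $F^\eps(0)=F^{\rm in}$. Its components are transported by measure preserving flows, and it conserves the energy $\HH_\eps$ formed with the kernel $K_\eps$. Since $K_\eps\le1/|x|$,
\begin{equation}\label{epsen}
\HH(F^\eps(t))\le\HH_\eps(F^\eps(t))=\HH_\eps(F^{\rm in})\to\HH(F^{\rm in})\quad\mbox{as }\eps\to0 .
\end{equation}
So $T(F^\eps(t))$ is bounded uniformly in $t$ and $\eps$. The same follows for the norms (\ref{force}) of the regularized potential $u^\eps=\phi_\eps*u_{F^\eps}$. By the Vlasov equations, $F^\eps$ is then equicontinuous in $t$ with values in the distributions. Along a sequence $\eps\to0$ we obtain $F^\eps(t)\rightharpoonup F(t)$ weakly-$*$ in $L^\infty$ for every $t$. The limit is weakly-$*$ continuous in $t$, and $F(0)=F^{\rm in}$. Weak lower semicontinuity gives $F(t)\prec F^{\rm in}$. The reflection symmetry, if present initially, is preserved by $F^\eps$ and hence by $F$.

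The bound on the kinetic energy shows that the mass of particles which move farther than $R$ up to time $t$ is at most $Ct/R$. Hence for fixed $t$ the mass of $(1-\chi_R)F^\eps(t)$ tends to zero as $R\to\infty$, uniformly in $\eps$. By interpolation its densities tend to zero in $L^{6/5}$ and $L^{4/3}$. Together with (\ref{loc}) this shows that $u_{F^\eps(t)}$ and $u^\eps(t)$ converge to $u_{F(t)}$ in $\dot H^1$. Thus $W(F^\eps(t))\to W(F(t))$, and (\ref{epsen}) gives the energy inequality in (\ref{adm}). It also follows that $\nabla u^\eps$ and $\nabla_{\tilde x}u^\eps|_P$ converge to the forces induced by $F$, weakly in $L^2_{\rm loc}$ with respect to time and space.

It remains to pass to the limit in the nonlinear terms. We use the averaging lemma of DiPerna and Lions \cite{DL}: if $g_j$ and $b_j$ are bounded in $L^2_{\rm loc}$ and $\partial_tg_j+v\cdot\nabla_xg_j=\mathrm{div}_vb_j$, then for each $\psi\in C_c^\infty$ the averages $\int g_j\psi(v)\,dv$ are relatively compact in $L^2_{\rm loc}(dt\,dx)$. By (\ref{force}) it applies to both components. For test functions of the form $\varphi(t,x)\psi(v)$, each nonlinear term is therefore the integral of a weakly convergent force against a strongly convergent average. Such test functions span a dense set, so $F$ solves (\ref{v3})--(\ref{pot}). \qed

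\end{document}
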